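\documentclass[preprint,prl,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Loss of stiffness without backscattering in Heisenberg rings with random integrable impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the half-filled repulsive XXZ ring, including the XXX ring, with integrable impurities of random strength, each strength occurring on two sites. The Bethe state with real roots is proved to be the unique ground state. Its stiffness converges to an explicit function of two exponential moments of the disorder. It vanishes exactly when both moments diverge, although no impurity reflects. For exponential tails with exponent $\alpha<1$ the stiffness of $N$ sites scales as $N^{1-1/\alpha}$ and is not self-averaging. Its limit law is identified as a functional of a Poisson process. At $\alpha=1$ the stiffness decays as $1/\ln N$.
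\end{abstract}

\maketitle

The response of a ring to a magnetic flux is a sensitive probe of the competition between disorder and interactions. The stiffness, which is the curvature of the ground state energy in the flux, stays finite in a conductor and vanishes in an insulator \cite{kohn}. In a repulsive Luttinger liquid a weak barrier grows under renormalization \cite{kf}, and a weak random potential localises the ground state \cite{gs}. Both effects are driven by backscattering, which correlated disorder can suppress, as in the random dimer model \cite{dimer}.

The quantum inverse scattering method (QISM) \cite{kbi} supplies interacting examples, in which an impurity is made by shifting the spectral parameter on one site. Schmitteckert, Schwab and Eckern (SSE) \cite{sse} computed the stiffness of the XXZ ring with shifts $\pm\nu$. Punnoose, Eckle and R\"omer \cite{per} showed that such impurities transmit a particle without reflection, and concluded that the ground state remains extended. Kl\"umper and Zvyagin \cite{kz} found that broadly distributed shifts give a divergent susceptibility. Essler, van den Berg and Gritsev \cite{ebg} found ideal spin and energy transport, mainly for bounded shifts. Closest to our subject, Agrawal, Gopalakrishnan and Vasseur \cite{agv} discovered a transition at the free fermion point when the shifts have exponential tails. Beyond it the low-energy orbitals are quasi-localised and their velocity vanishes, while transport at finite temperature stays ballistic.

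These studies leave two questions open: (i) What is the stiffness of the interacting ring at strong disorder, and how does it vary between samples? (ii) Is the Bethe state with real roots the ground state at all? The rigorous treatments of the clean chain \cite{yy,koz,dkkmt} identify the ground state by the Perron--Frobenius theorem, which does not apply to the complex hoppings of the impurities. We shall see that the answer to the second question can be negative.

Below we answer both questions for impurities that come in pairs of equal strength. We first identify the ground state by reflection positivity \cite{rp}, applied in the whole physical strip of the spectral parameter. We then derive the nonlinear integral equation of Refs.\ \cite{kbp,ddv} and control its solution uniformly in the size of the ring and in the impurity configuration. This control, together with a sum rule, gives the stiffness for every distribution of strengths.

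%
%

The ring has $N=2M$ sites and anisotropy $\Delta=\cos\gamma$, with $0\le\gamma\le\pi/2$. We put
\[
\kappa=\frac{\gamma}{\pi},\qquad S(x)=\frac{\sinh\kappa x}{\kappa},\qquad v=\frac{\pi\sin\gamma}{\gamma},\qquad K=\frac{\pi}{2(\pi-\gamma)},
\]
where limits are understood at the XXX point $\gamma=0$. Let $R(u)$ be the symmetric six-vertex matrix with weights $S(u+i\pi)$, $S(u)$ and $S(i\pi)$. Let $L_j(x)=R_{0j}(x-\nu_j-i\pi/2)$ with real $\nu_j$, and let $T_{ab}(x)$, $a,b=\pm1$, be the entries of $L_1\cdots L_N$. With $\phi(x)=\prod_jS(x-\nu_j)$, the transfer matrix and the Hamiltonian at flux $\Phi$ are
\begin{equation}
t(x)=\sum_a e^{ia\Phi/2}T_{aa}(x),\qquad
H=iv\,\frac{d}{dx}\ln\frac{t(x)}{\phi(x+i\pi/2)}\Big|_{x=i\pi/2}.
\label{ham}
\end{equation}
There are $N_0\ge2$ clean sites, with $\nu_j=0$, and $F=N-N_0$ impurities. For $F=0$ and $\Phi=0$ we have $H=\frac12\sum_j[\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta(\sigma^z_j\sigma^z_{j+1}-1)]$. An isolated impurity adds the three-site terms of Refs.\ \cite{sse,per}.

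We use the following standard facts \cite{kbi}. The $t(x)$ commute and obey $t(x)^\dagger=t(\bar x)$. The operator $t(i\pi/2)/\phi(i\pi)$ is unitary, and $H$ is Hermitian. A permutation of the $\nu_j$ conjugates all $t(x)$ by one unitary, so the positions of the impurities do not affect the spectrum.

The stiffness is $D_N=(N/2)E_0''(0)$, where $E_0(\Phi)$ is the ground state energy. Its clean value is $D_0=vK/2\pi$ \cite{ss}, and in our units the formula of SSE reads $D_0/(1-f+f\cosh\nu)$ at impurity density $f$. We call a ring {\em paired} if every value of $\nu_j$ occurs an even number of times. In the random ensemble, $F/2$ strengths are drawn independently from one distribution, each is given to two arbitrary sites, and $F/N\to f\in(0,1)$. We write
\begin{equation}
B(x)=\prod_{j=1}^N\tanh\frac{x-\nu_j}{2},\qquad h(x)=\frac{\cosh x}{\sinh^2x},\qquad m_\pm=1-f+f\langle e^{\pm\nu}\rangle .
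\end{equation}
Thus $0\le B\le1$ in a paired ring. The letter $C$ denotes constants that depend only on $\gamma$. We shall prove four statements.

(i) In every paired ring the ground state at $\Phi=0$ is unique. It is the Bethe state with $M$ real roots and consecutive quantum numbers, and
\begin{equation}
D_N=\frac{Nv}{4\pi}\int h(x)\,V[B](x)\,dx,\qquad 0\le V[B]\le CB .
\label{exact}
\end{equation}
The function $V[B]$ is determined by $B$ and $\gamma$ through Eqs.\ (\ref{nlie}) and (\ref{defV}) below.

(ii) For every distribution of strengths, with probability one,
\begin{equation}
\lim_{N\to\infty}D_N=\frac{D_0}{2}\Big(\frac1{m_+}+\frac1{m_-}\Big),
\label{metal}
\end{equation}
where $1/\infty=0$. The ring is therefore an insulator in Kohn's sense {\em if and only if} both moments diverge.

(iii) Suppose that ${\rm Prob}(\pm\nu>x)\sim c_\pm e^{-\alpha x}$ as $x\to\infty$, with $c_\pm>0$. If $\alpha=1$, then in probability
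\begin{equation}
D_N\ln N\to\frac{D_0}{2f}\Big(\frac1{c_+}+\frac1{c_-}\Big).
\label{marginal}
\end{equation}

(iv) If instead $0<\alpha<1$, then in distribution
\begin{equation}
N^{1/\alpha-1}D_N\to\frac{v}{2\pi}\sum_\pm\Big(\frac{2}{fc_\pm}\Big)^{1/\alpha}X_\pm .
\label{law}
\end{equation}
Here $X_\pm$ are independent copies of
\begin{equation}
X=\int e^{-y}\,V[B_\Pi](y)\,dy,\qquad B_\Pi(y)=\prod_{u\in\Pi}\tanh^2\frac{y-u}{2},
\label{defX}
\end{equation}
and $\Pi$ is a Poisson process of intensity $\alpha e^{-\alpha u}du$. The variable $X$ is almost surely positive, has a finite mean, and is not constant.

%
%

We begin with the ground state. Split any ring into halves $A=\{1,\dots,M\}$ and $A'=\{N,\dots,M+1\}$, each containing a clean site. Their monodromy matrices are $T^A=L_1\cdots L_M$ and $T^{A'}=L_N\cdots L_{M+1}$. The entries of $L$ satisfy $L_{ba}(x)=\sigma^y\overline{L_{ab}(\bar x)}\sigma^y$. If we identify the state $\sum\psi_{mn}|m\rangle\otimes(\sigma^y)^{\otimes M}|n\rangle$ with the matrix $\psi$, we therefore get
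\begin{equation}
t(x)\psi=\sum_{a,b}e^{ia\Phi/2}\,T^A_{ab}(x)\,\psi\,T^{A'}_{ab}(\bar x)^\dagger .
\label{kraus}
\end{equation}

Consider first the doubled ring $AA$, in which $\nu_{N+1-j}=\nu_j$ and $\Phi=0$. Every paired ring can be put in this order. Then ${\cal C}=\int_0^1t(x)dx$ is a completely positive map with Kraus operators $T^A_{ab}(x)$. A subspace invariant under these is invariant for all complex $x$, by analyticity. The solution of the quantum inverse problem \cite{kmt} expresses every local spin through the $T^A_{ab}(\nu_j+i\pi/2)$ and the inverses of $\sum_aT^A_{aa}(\nu_j+i\pi/2)$. The subspace is thus trivial, so ${\cal C}$ is irreducible.

For an irreducible completely positive map the spectral radius $r$ is a simple eigenvalue, with a positive definite eigenvector $\psi_A$ \cite{ehk}. Moreover, after the similarity transformation that makes $\psi_A=1$, an eigenvector for $-r$ would be a multiple of a unitary $U$ \cite{ehk}. This cannot happen here. We would have
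\[
\sum_{a,b}\int_0^1(T^A_{ab}U+UT^A_{ab})(T^A_{ab}U+UT^A_{ab})^\dagger dx=r-2r+r=0,
\]
so $T^A_{++}$ would be traceless, whereas its trace is $\prod_{j\in A}2\cos(\gamma/2)S(x-\nu_j)$. Since $r$ is simple, $\psi_A$ is an eigenvector of all $t(x)$. We call its eigenvalue $\Lambda_A(x)$ and its energy $E_A$.

Now return to a general ring and a real flux, and let $z=x+iy$ with $|y|<\pi/2$. Let $P$ be the permutation matrix. The real symmetric matrix $\Omega=-iPR(2iy)$ has eigenvalues $\sin(\gamma+2\kappa y)/\kappa$, twice, and $(\sin\gamma\pm\sin2\kappa y)/\kappa$. These are {\em positive} because $\gamma\le\pi/2$. With ${\cal T}^A=T^A(z)\otimes T^A(\bar z)$, the Yang--Baxter relation gives $T^A(\bar z)\otimes T^A(z)=\Omega{\cal T}^A\Omega^{-1}$. In a real orthonormal basis that diagonalises both $\Omega$ and the twist, Eq.\ (\ref{kraus}) yields
\[
t(z)t(\bar z)\psi=\sum_{I,J}e^{i\vartheta_I}\,Y^A_{IJ}\,\psi\,Y^{A'\dagger}_{IJ},\qquad Y^A_{IJ}=(\Omega_I/\Omega_J)^{1/2}{\cal T}^A_{IJ},
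\]
with $\vartheta_I\in\{0,\pm\Phi\}$.

For the doubled ring this formula says that the operators $\psi_A^{-1/2}Y^A_{IJ}\psi_A^{1/2}$ obey $\sum YY^\dagger=|\Lambda_A(z)|^2$, and likewise for $A'$. After these similarity transformations, the Cauchy--Schwarz inequality bounds the norm of $t(z)t(\bar z)$ by $|\Lambda_A\Lambda_{A'}|$. Hence every eigenvalue $\Lambda$ of $t$ satisfies
\begin{equation}
|\Lambda(z)|^2\le|\Lambda_A(z)\Lambda_{A'}(z)|,\qquad|{\rm Im}\,z|\le\pi/2 .
\label{dom}
\end{equation}
By unitarity, equality holds at $z=i\pi/2$. The energy is $E=v\,\partial_y\ln|\Lambda(iy)/\phi(iy+i\pi/2)|$ at $y=\pi/2$, and so
\begin{equation}
E\ge\tfrac12(E_A+E_{A'}).
\label{rpE}
\end{equation}

For a paired ring this shows that $\psi_A$ is a ground state at $\Phi=0$, and that $E_0(\Phi)\ge E_0(0)$. Suppose that a joint eigenvector at $\Phi=0$ has $E=E_A$. The harmonic function $\ln|\Lambda/\Lambda_A|$ then has a boundary maximum at $i\pi/2$ with zero normal derivative. By Hopf's lemma it vanishes identically. Both eigenvalues are real on the real axis, so $\Lambda=\pm\Lambda_A$. As $r$ is simple and $-r$ is excluded, the ground state is unique.

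%
%

We next construct the Bethe roots of a paired ring. Put
\[
p(x)=2\arctan\big(\cot\tfrac{\gamma}{2}\tanh\kappa x\big),\qquad\theta(x)=2\arctan(\cot\gamma\tanh\kappa x).
\]
We seek real $\lambda_1<\dots<\lambda_M$ such that
\begin{equation}
Z(\lambda_l)=2\pi\Big(l-\frac{M+1}2\Big),\qquad Z(x)=\sum_jp(x-\nu_j)-\sum_l\theta(x-\lambda_l)-\Phi .
\label{bae}
\end{equation}
With $Q(x)=\prod_lS(x-\lambda_l)$ and $\mathfrak a=(-1)^Me^{iZ}$, the eigenvalue and the energy are \cite{kbi}
\begin{equation}
\Lambda(x)=e^{i\Phi/2}\phi(x+i\pi/2)\frac{Q(x-i\pi)}{Q(x)}\,[1+\mathfrak a(x)],\qquad E=-v\sum_lp'(\lambda_l).
\label{eig}
\end{equation}

Let $n(x)$ be the number of roots below $x$, minus $M/2$, and define the sawtooth $s=Z-2\pi n$. Then $\sum_l\theta(x-\lambda_l)=\theta'*(Z-s)/2\pi$. With $g=\pi^2/2\gamma$, the Fourier transforms $\int dx\,e^{ikx}$ of $p'/2\pi$ and $\theta'/2\pi$ are $\sinh[(g-\frac\pi2)k]/\sinh gk$ and $\sinh[(g-\pi)k]/\sinh gk$. Solving for $Z$ we find
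\begin{equation}
Z(x)=\sum_j{\rm gd}(x-\nu_j)+w(x),\qquad w=-K\Phi+G*s,
\label{Zw}
\end{equation}
where ${\rm gd}\,x=2\arctan e^x-\pi/2$ and
\[
\hat G(k)=\frac{\sinh[(g-\pi)k]}{2\sinh[(g-\frac\pi2)k]\cosh(\pi k/2)} .
\]

The kernel $G$ is analytic for $|{\rm Im}\,x|<\pi$. For $|y|\le\pi$ the function $\hat G(k)e^{yk}$ has an integrable first derivative, and its second derivative is a finite measure, uniformly in $y$. Hence
\begin{equation}
|G(x+iy)|\le C\min(|x|^{-1},x^{-2}),\qquad x\ne0,
\label{decay}
\end{equation}
and $G$ is also bounded for $|y|\le3\pi/4$. For $0\le a<b$ the ratio $\sinh ak/\sinh bk$ is the transform of a nonnegative function. The kernels ${\rm Re}\,G(x+i\pi/2)$ and $G(x)$ are therefore nonnegative, and each has integral $1-K\le\frac12$.

On the upper edge of the strip, Eq.\ (\ref{Zw}) gives
\begin{equation}
\mathfrak b(x)\equiv\mathfrak a(x+i\pi/2)=B(x)e^{W(x)},\qquad W(x)=iw(x+i\pi/2).
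\end{equation}
If $|s|\le\pi$ and $|\Phi|<\pi$, we obtain the basic estimate
\begin{equation}
|w(x)|,\ |{\rm Im}\,W(x)|\le K|\Phi|+(1-K)\pi<\pi\qquad(x\ \mbox{real}).
\label{apriori}
\end{equation}
In addition $|w|\le C_0$ for $|{\rm Im}\,x|\le3\pi/4$, with $C_0$ depending only on $\gamma$. Since $B\ge0$, the function $\mathfrak b$ is {\em never negative}, whatever the impurity strengths.

Call a solution of Eq.\ (\ref{bae}) regular if $\Lambda$ has no zero in $|{\rm Im}\,x|\le\pi/2$. At $\gamma=\pi/2$, $\nu_j=0$ and $\Phi=0$, the Fermi sea is regular, because $|\mathfrak a|<1$ above the real axis. Following the continuity method of Ref.\ \cite{yy}, we move $\gamma$ to its value, then scale up the $\nu_j$, and then switch on a flux $|\Phi|<\pi$.

The existence of a regular solution is an open condition along this path. For such a solution the real zeros of $1+\mathfrak a$ are the $\lambda_l$, and they are simple. As $Z(\pm\infty)=\pm M\pi-\Phi$, this forces $Z'(\lambda_l)>0$ and $|s|\le\pi$. The Jacobian $Z'(\lambda_l)\delta_{lm}+\theta'(\lambda_l-\lambda_m)$ is positive definite, since $\theta'$ has a nonnegative transform. The solution therefore continues analytically. It stays regular because $\mathfrak a\to e^{-i\Phi}\ne-1$ as $|{\rm Re}\,x|\to\infty$, uniformly for nearby parameters.

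The condition is also closed. Equation (\ref{apriori}) keeps $\sum_j{\rm gd}(\lambda_l-\nu_j)$ away from $\pm M\pi$, so the roots stay bounded. They stay apart because $Z'$ is bounded. A limit of regular solutions is thus a solution with $|s|\le\pi$. It has $\mathfrak b\ne-1$, so $\Lambda$ has no zero on the edges of the strip. By Hurwitz's theorem it has none inside.

A regular solution thus exists along the whole path. Its Bethe vector does not vanish, since for distinct real roots its norm is a nonzero multiple of the determinant of the Jacobian \cite{kor}. At the starting point it is the ground state. At $\Phi=0$ the lowest level is always simple, so the continuous eigenvalue $E$ cannot leave it. This identifies the ground state, and $E_0(\Phi)=E(\Phi)$ for $\Phi$ near zero.

%
%

We now turn to the flux dependence. The function $\ln(1+\mathfrak a)$ is analytic for $0<{\rm Im}\,x<\pi/2$. Its imaginary part on the real axis is $s/2$, and on the upper edge it equals the principal value $\ell=\ln(1+\mathfrak b)$. Shifting the contour in $G*s$ and continuing $x$ to the upper edge gives the equation of Refs.\ \cite{kbp,ddv},
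\begin{equation}
W=-iK\Phi+{\cal G}\ell,\qquad\ell=\ln(1+Be^W),\qquad{\cal G}\ell=G*\ell-G(\cdot+i\pi-i0)*\bar\ell .
\label{nlie}
\end{equation}
Similarly, we insert Eq.\ (\ref{Zw}) into $E=v\int p''n\,dx$ and use $p'-G*p'={\rm sech}$. This gives
\begin{equation}
E-E_b=\frac v{2\pi}\int\frac{\sinh x}{\cosh^2x}\,s\,dx=-\frac v\pi\int h\,\ln|1+\mathfrak b|\,dx,
\label{energy}
\end{equation}
where $E_b=-(v/2\pi)\sum_j\int p'(x)\,{\rm sech}(x-\nu_j)\,dx$ does not depend on $\Phi$. The double pole at $i\pi/2$ is cancelled by the zero of $\mathfrak a$, which has order at least $N_0$. The formula for $D_N$ in Eq.\ (\ref{exact}) follows, with
\begin{equation}
V[B]=-\partial_\Phi^2\ln|1+\mathfrak b|^2\Big|_{\Phi=0}.
\label{defV}
\end{equation}
We have $|\Lambda(x+i\pi/2)|=|\phi(x+i\pi)||1+\mathfrak b(x)|$. By Eq.\ (\ref{dom}) this is largest at $\Phi=0$, so $V\ge0$.

To bound $V$, we show that Eq.\ (\ref{nlie}) is a contraction. On the pair $(\hat\ell(k),\overline{\hat\ell(-k)})$ the real-linear operator ${\cal G}$ acts as a matrix of rank one, with norm
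\[
2\hat G(k)\cosh\pi k=\frac{\sinh gk+\sinh[(g-2\pi)k]}{\sinh gk+\sinh[(g-\pi)k]}\le1 .
\]
So ${\cal G}$ has norm at most one on $L^2$. To admit bounded functions we use the norm $\|u\|=\|\rho u\|_{L^2}$, with $\rho(x)=(1+\epsilon|x-x_0|)^{-3/4}$. By Eq.\ (\ref{decay}), the kernels of $\rho^{\pm1}{\cal G}\rho^{\mp1}-{\cal G}$ are bounded by
\[
C\big[(1+\epsilon|\xi|)^{3/4}-1\big]\min(|\xi|^{-1},\xi^{-2}),\qquad\xi=x-x' .
\]
The integral of this bound tends to zero with $\epsilon$. Hence ${\cal G}$ has norm $1+o(1)$ for both weights $\rho^{\pm1}$, uniformly in $x_0$.

Put $\delta=e^{-C_0}/4$ and $\Phi_0=\arcsin\delta$. For $|\Phi|\le\Phi_0$, Eq.\ (\ref{apriori}) places our solution in the convex set
\begin{equation}
-\delta\le B\le1,\qquad|W|\le C_0,\qquad|{\rm Im}\,W|\le\pi/2+\Phi_0 .
\label{set}
\end{equation}
Negative $B$ is included for later use. On this set ${\rm Re}\,\mathfrak b\ge-\frac14$ and $|\mathfrak b|\le e^{C_0}$. The derivative $q=\partial\ell/\partial W=\mathfrak b/(1+\mathfrak b)$ therefore obeys
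\[
|q|^2\le\frac{|\mathfrak b|^2}{\frac12+|\mathfrak b|^2}\le q_0^2<1 .
\]
We fix $\epsilon$ so that $q_0\|{\cal G}\|<1$ for both weights. Any two solutions in the set (\ref{set}) at the same flux then satisfy
\begin{equation}
\|W-\tilde W\|\le C\|B-\tilde B\| .
\label{stab}
\end{equation}

Let a dot denote $\partial_\Phi$. For a given ring, the $\Phi$ derivatives of $W$ and $W'$ are bounded, since they come from the finite sum in Eq.\ (\ref{bae}). The bounds are in fact uniform. From $\dot W=-iK+{\cal G}(q\dot W)$ we get $\|\dot W\|\le C$. Next, $|B|\le1$ for $|{\rm Im}\,x|\le\pi/2$ and $|W|\le C_0$ for $|{\rm Im}\,x|\le\pi/4$, so Cauchy's estimate gives $|q'|\le C$. From $\dot W'={\cal G}(q\dot W'+q'\dot W)$ we then get $\|\dot W'\|\le C$. As $x_0$ is arbitrary, $\sup|\dot W|\le C$.

The second and third $\Phi$ derivatives obey the same linear equation, with sources built from polynomials in $q$ and the lower derivatives. The same two steps bound them in turn. Every $\Phi$ derivative of $\ell$ carries a factor $q$, and so
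\begin{equation}
|\partial_\Phi^n\ell|\le C|B|,\qquad 0\le n\le3 .
\label{deriv}
\end{equation}
This completes the proof of (i).

These estimates also control the limit of large rings. Equation (\ref{nlie}) is invariant under translations of $x$. Suppose that translates of the functions $B$ of a sequence of paired rings converge pointwise. By Eq.\ (\ref{stab}), the translates of $W$ converge to the unique solution in the set (\ref{set}) for the limiting $B$. The convergence is locally uniform, because $W'$ is bounded. It extends to $\dot W$ and $\ddot W$, because the third derivatives are bounded. Thus $V[B]$ is defined on the closure ${\cal B}$ of all such translates, which is compact by Montel's theorem. There it depends continuously on $B$ and obeys $0\le V\le CB$.

%
%

The last ingredient is a sum rule, a differential form of the dilogarithm identity of Refs.\ \cite{kbp,ddv}. Let $B\in{\cal B}$ tend to $0$ at $-\infty$ and to $1$ at $+\infty$, with $\int(1+|x|)^{3/2}\min(B,1-B)\,dx<\infty$. We claim that
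\begin{equation}
\int\frac{B'}{B}\,V[B]\,dx=K .
\label{sum}
\end{equation}

Since $B''$ is bounded, $B'^2\le C\min(B,1-B)$, so $B'/\rho\in L^2$. The derivative $\ell'$ solves $\ell'=qB'/B+q\,{\cal G}\ell'$. The Neumann series for this equation converges for both weights. Hence $\ell'/\rho\in L^2$, and $\ell'$ is integrable. At $+\infty$, Eq.\ (\ref{nlie}) reduces to $W=-iK\Phi+2i(1-K)\,{\rm Im}\ln(1+e^W)$. There $W$ is imaginary and $2i\,{\rm Im}\ln(1+e^W)=W$, so $W=-i\Phi$. Consequently ${\rm Im}\,\ell$ runs from $0$ at $-\infty$ to $-\Phi/2$ at $+\infty$.

Using $\dot\ell=q\dot W$ and $W'={\cal G}\ell'$, we have
\[
\frac{B'}{B}\,\dot\ell=\ell'\dot W-W'\dot\ell=-iK\ell'+\ell'\,{\cal G}\dot\ell-\dot\ell\,{\cal G}\ell' .
\]
The kernel $G$ is real and even, so ${\cal G}$ is symmetric for the form ${\rm Re}\int u_1u_2\,dx$. The functions $\ell'$ and $\dot\ell$ lie in dual weighted spaces, and the last two terms therefore cancel in this form. We are left with ${\rm Re}\int(B'/B)\dot\ell\,dx=-K\Phi/2$. One more derivative, justified by Eq.\ (\ref{deriv}), gives Eq.\ (\ref{sum}). In particular,
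\begin{equation}
\int e^{-y}\,V[\exp(-2me^{-y})]\,dy=\frac K{2m},\qquad m>0 .
\label{conf}
\end{equation}

%
%

We can now treat the random ring. The inequality $|\tanh(x/2)|\le\exp(-2e^{-|x|})$ gives
\begin{equation}
|B(x)|\le\exp\Big(-2\sum_je^{-|x-\nu_j|}\Big)\le\exp\big(-2N_0e^{-|x|}\big).
\label{Bbound}
\end{equation}
On $|x|\le1$ we have $h|B|\le C(\tanh\frac12)^{N_0-2}$, so this region is negligible in Eq.\ (\ref{exact}). The map $W(x)\to\overline{W(-x)}$, $\Phi\to-\Phi$ shows that reflecting $B$ reflects $V$. It thus suffices to study $x>1$. There we put $x=x_N+y$ and use $h\le Ce^{-x}$ and $e^xh\to2$.

For (ii), take $x_N=\ln N$. If $m_+$ is finite, then almost surely $\sum_je^{\nu_j}/N\to m_+$ and $\max_je^{\nu_j}/N\to0$. Hence $B(x_N+y)\to\exp(-2m_+e^{-y})$. If $m_+$ is infinite, the first bound in Eq.\ (\ref{Bbound}) and the strong law for truncated strengths give $B(x_N+y)\to0$. The second bound provides an integrable majorant in both cases. By Eq.\ (\ref{conf}), $N\int_1^\infty hV\,dx\to K/m_+$, which proves Eq.\ (\ref{metal}).

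For (iii), take $e^{x_N}=N\ln N$, and for (iv) take $e^{\alpha x_N}=Fc_+/2$. The region $x<\frac12\ln N$ is negligible by Eq.\ (\ref{Bbound}). Beyond it we use independence and ${\rm sech}^2(x/2)\ge e^{-|x|}$, which give
\[
\langle B(x)\rangle\le\exp\Big(-\frac F2\,e^{-x}\langle e^\nu1_{\nu\le x}\rangle\Big)\le\exp(-c'e^{-\alpha y})
\]
for some $c'>0$ and large $N$. The last step holds because the truncated moment grows as $x$ for $\alpha=1$ and as $e^{(1-\alpha)x}$ for $\alpha<1$. The mean contribution of $|y|>y_0$ to $e^{x_N}\int_1^\infty hV\,dx$ is therefore small for large $y_0$, uniformly in large $N$. By the continuity of $V$, it remains to find the limit of $B(x_N+y)$.

For $\alpha=1$ we have $e^{-x_N}\sum_je^{\nu_j}\to fc_+$ and $e^{-x_N}\max_je^{\nu_j}\to0$ in probability \cite{prob}. The limit is then $\exp(-2fc_+e^{-y})$, and Eq.\ (\ref{conf}) gives Eq.\ (\ref{marginal}).

For $\alpha<1$ the $F/2$ points $\nu-x_N$ converge in distribution to $\Pi$, and the two tails become independent \cite{prob}. The sites with $\nu_j<x_N-y_1$, the clean ones included, add a mean amount $O(e^{-(1-\alpha)y_1})+o(1)$ to $\sum_je^{\nu_j-x_N}$. Their factor in $B$ thus tends to one as $y_1\to\infty$. So $B(x_N+y)$ converges in distribution to $B_\Pi(y)$, which gives Eq.\ (\ref{law}).

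It remains to check the properties of $X$. We have $\langle B_\Pi(y)\rangle=\exp(-{\rm const}\cdot e^{-\alpha y})$, so $X$ has a finite mean. We also have $1-B_\Pi\le4e^{-y}\sum_{u\in\Pi}e^u$, where the sum converges almost surely. The hypotheses of the sum rule therefore hold. It shows that the continuous nonnegative function $V[B_\Pi]$ is not identically zero, and so $X>0$. On the other hand $X\le C\int e^{-y}B_\Pi\,dy$. This bound becomes arbitrarily small when $\Pi$ has sufficiently many points in $[0,1]$, an event of positive probability. Thus $X$ is not constant, and (iv) is proved.

%
%

The pairing cannot simply be dropped from (i). Take the XXX ring with $N=4$ and strengths $(0,0,d,-d)$. Equation (\ref{bae}) at $\Phi=0$ has the solution $\pm\lambda$, where $p(\lambda)+p(\lambda-d)+p(\lambda+d)=\pi$ and $p(x)=2\arctan(2x/\pi)$. For $d>\pi/\sqrt2$ this gives $\lambda>\pi/2$, and hence $-2vp'(\lambda)>-vp'(0)$. The triplet with a single root at the origin then lies {\em below} the state with two real roots.

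A weaker statement does hold for $F$ independent, unpaired strengths, provided that $m_+$ and $m_-$ are both finite. In this case $B$ can be negative only for $|x|\le\max_j|\nu_j|$. Almost surely $\max_je^{|\nu_j|}=o(N)$, so Eq.\ (\ref{Bbound}) gives $B\ge-\delta$ for large $N$, also while the $\nu_j$ are scaled up. Where $B<0$ we then have $|\mathfrak b|\le\frac14$. The construction of the roots and the estimates (\ref{stab}) and (\ref{deriv}) go through, and the curvature of the Bethe level obeys Eq.\ (\ref{metal}).

This level also lies within $o(1/N)$ of the true ground state at $\Phi=0$. To see this, deal the impurities alternately into $A$ and $A'$. By Eq.\ (\ref{energy}), $N(E-E_b)$ has the same limit for the ring and for the doubled rings $AA$ and $A'A'$. Since $E_b$ is additive over sites, the claim follows from Eq.\ (\ref{rpE}). We do not prove that the two levels coincide.

Equation (\ref{metal}) reduces to the formula of SSE for strengths $\pm\nu$. In general each Fermi point contributes separately, and one finite moment suffices for conduction. For $\gamma>0$, the amplitude for an impurity to exchange its spin with a clean site is $\tau=|S(i\pi)/S(\nu+i\pi)|$, and $e^{|\nu|}$ is comparable to $\tau^{-\pi/\gamma}$. A symmetric ensemble therefore conducts if and only if $\langle\tau^{-\pi/\gamma}\rangle$ is finite. If ${\rm Prob}(\tau<u)\propto u^\sigma$ for small $u$, then $\alpha=\sigma\gamma/\pi$. For fixed $\sigma>2$, increasing the repulsion thus drives the ring through the transition at $\gamma=\pi/\sigma$.

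At the free fermion point $G=0$ and $V=2B/(1+B)^2$, so Eq.\ (\ref{defX}) is explicit. The threshold $\sigma=2$ found there coincides with the quasi-localisation threshold of Ref.\ \cite{agv}. The loss of flux sensitivity is not confined to infinitesimal flux. For a paired ring and any fixed $|\Phi|<\pi$, Eqs.\ (\ref{rpE}), (\ref{apriori}) and (\ref{energy}) bound $E_0(\Phi)-E_0(0)$ between zero and a $\Phi$-dependent constant times $\int hB\,dx$. For $\alpha<1$ this is of order $N^{-1/\alpha}$ in probability.

%
%

In conclusion, the absence of backscattering does not guarantee a finite stiffness. For the half-filled repulsive XXZ and XXX rings with paired integrable impurities, we have identified the ground state and found a necessary and sufficient condition for it to conduct. At strong disorder with exponential tails the stiffness decays as a power of the size, rather than exponentially as in an Anderson insulator. It is then governed by the most weakly coupled impurities and fluctuates from sample to sample according to Eq.\ (\ref{law}). Attractive interactions, other fillings, and the ground state of unpaired rings at strong disorder are not covered by these arguments.

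\end{document}
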